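\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Lower functions of birth and death processes]{On the lower functions of birth and death processes and one-dimensional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For birth and death processes and one-dimensional diffusions, we determine, up to absolute constants, the probability that the first passage times or the last exit times exceed a given boundary. This yields a necessary and sufficient test for the lower functions of the running maximum and for the rate of escape, with no regularity assumption on the rates or coefficients. The tests of Chung, Hirsch and Dvoretzky--Erd\H{o}s are special cases.
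\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t)_{t\ge0}$ be an irreducible, non-explosive birth and death process on $\{0,1,\dots\}$ or on $\mathbb Z$, in continuous time and with $X_0=0$. For $n\ge1$, define the first passage and last exit times
\[
 T_n=\inf\{t\ge 0: X_t=n\},\qquad L_n=\sup\{t\ge0: X_t<n\}.
\]
We work in either of the following settings.
\begin{itemize}
\item[(M)] $\sup_tX_t=\infty$ almost surely, $S_n=T_n$ and $R_t=\max_{s\le t}X_s$.
\item[(E)] $X_t\to\infty$ almost surely, $S_n=L_n$ and $R_t=X_t$.
\end{itemize}
An increasing homeomorphism $\varphi$ of $[0,\infty)$ is called a \emph{lower function} if, almost surely, $R_t\ge\varphi(t)$ for all large $t$. With $t_n=\varphi^{-1}(n-1)$, one has in both settings
\begin{equation}\label{eq-io}
 \{R_t<\varphi(t)\text{ for arbitrarily large }t\}=\{S_n>t_n\text{ for arbitrarily large }n\}.
\end{equation}

For Brownian motion, lower functions are described by three classical integral tests. These are due to Chung \cite{C48} for the maximum of the modulus, to Hirsch \cite{H65} for the one-sided maximum, and to Dvoretzky and Erd\H{o}s \cite{DE51} for the rate of escape. The problem solved in this paper is to find such a test for arbitrary rates.

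The answer involves a centering of $S_n$, which may have infinite mean. We will see that $|\EE e^{isS_n}|$ decreases strictly from $1$ to $0$ as $s$ runs through $[0,\infty)$. Using the continuous branch of the logarithm, define $\sigma_n>0$ and $m_n$ by
\begin{equation}\label{eq-center}
 \log\EE e^{iS_n/\sigma_n}=-1+i\,m_n/\sigma_n.
\end{equation}
Our first theorem expresses the probability of crossing any boundary through the one-dimensional distributions of $(S_n)$.

\begin{thm}\label{t-bound}
In setting \textnormal{(M)} or \textnormal{(E)}, let $t_1,\dots,t_N$ be any real numbers. Set $y_n^*=\min_{n\le k\le N}(t_k-m_k)$, $y^*_{N+1}=\infty$ and
\[
 J=\sum_{n=1}^N\PP\left(y_n^*<S_n-m_n\le y_{n+1}^*\right).
\]
Then, for an absolute constant $C$,
\[
 C^{-1}\min\{1,J\}\le\PP(S_n>t_n\text{ for some }n\le N)\le C\min\{1,J\}.
\]
\end{thm}

Benjamini, Pemantle and Peres \cite{BPP95} showed that hitting probabilities of Markov chains agree, within a factor of $2$, with a capacity defined by a variational problem. Theorem \ref{t-bound} replaces the variational problem by a single sum. Combined with a zero-one law, it gives the following test.

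\begin{thm}\label{t-test}
In setting \textnormal{(M)} or \textnormal{(E)}, assume that $\sigma_n\to\infty$. Let $(t_n)$ be any real sequence and $y_n^*=\inf_{k\ge n}(t_k-m_k)$. If
\[
 \lim_{n\to\infty}\PP(S_n>t_n)=0\quad\text{and}\quad\sum_{n=1}^\infty\PP\left(y_n^*<S_n-m_n\le y_{n+1}^*\right)<\infty,
\]
then $\PP(S_n>t_n\text{ infinitely often})=0$. Otherwise, this probability is $1$.
\end{thm}

The sequence $\sigma_n$ is nondecreasing. When it is bounded, $S_n-m_n$ converges almost surely and the question is elementary; see Remark \ref{r-bounded}. In view of (\ref{eq-io}), the lower functions are thus characterized for all rates.

Next, let $X$ be a regular diffusion with infinite lifetime on an interval that is unbounded above. It starts at $0$, which may be an interior point or a reflecting or entrance boundary. For real $x\ge1$, let $T_x$ and $L_x$ be the times of the first and last visits to $x$, and define (M), (E), $S_x$, $\sigma_x$ and $m_x$ as before. Then (\ref{eq-io}) holds with $t_x=\varphi^{-1}(x)$. Write $g_x$ for the density of $S_x$. In setting (E), one has $g_x(t)=p_t(0,x)/\int_0^\infty p_s(0,x)\,ds$, where $p_t$ is the transition density \cite{PY81}.

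\begin{thm}\label{t-diff}
For a diffusion in setting \textnormal{(M)} or \textnormal{(E)}, assume that $\sigma_x\to\infty$. Set $t_x=\varphi^{-1}(x)$ and $y_x^*=\inf_{z\ge x}(t_z-m_z)$. Then $\varphi$ is a lower function if and only if
\[
 \lim_{x\to\infty}\PP(S_x>t_x)=0\quad\text{and}\quad\int^\infty g_x(t_x)\,dy_x^*<\infty.
\]
If $\varphi$ is not a lower function, then almost surely $R_t<\varphi(t)$ for arbitrarily large $t$.
\end{thm}

The earlier tests known to us rest on exact or approximate scaling. Motoo \cite{M59} reduces Bessel processes to stationary diffusions, and Watanabe \cite{W96} and Pardo \cite{P06} treat self-similar processes. Cs\'aki, F\"oldes and R\'ev\'esz \cite{CFR09} use strong approximation to transfer the Bessel tests to nearest neighbor walks with drift of order $1/x$. For such drifts, almost sure bounds without the nearest neighbor assumption are given in \cite{HMW13}. On manifolds and metric measure spaces, rates of escape are studied in \cite{G99,SW17} under assumptions on the volume and the heat kernel. Theorem \ref{t-diff} applies to the radial part of Brownian motion on any stochastically complete, noncompact, rotationally symmetric manifold, and needs no such assumption.

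The sequence $(S_n)$ has independent increments. Feller's test \cite{F43} covers independent summands that are individually small, and Klass \cite{K85} settled the opposite extreme of partial maxima of i.i.d.\ variables. With arbitrary rates, $S_n$ can move back and forth between these two regimes, and the proof has to handle both at once.

In setting (M) on the half-line, Theorems \ref{t-bound}--\ref{t-diff} remain true with $\EE T_n$ in place of $m_n$. For diffusions, this leads to a form of Chung's test in which the process enters only through the one-point probabilities and the variances.

\begin{thm}\label{t-chung}
Let $X$ be a diffusion in setting \textnormal{(M)} for which $0$ is a reflecting or entrance boundary, and assume that $V_x=\operatorname{Var}T_x\to\infty$. Suppose that $p(x)=\PP(T_x>\varphi^{-1}(x))$ is nonincreasing and tends to $0$. Then $\varphi$ is a lower function if and only if
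\[
 \int^\infty p(x)\log\frac1{p(x)}\,\frac{dV_x}{V_x}<\infty.
\]
\end{thm}

Section 2 introduces a class of processes with independent increments that contains $(T_n)$ and $(L_n)$, and collects tail estimates for it. Section 3 proves Theorems \ref{t-bound}--\ref{t-diff} for the whole class. Section 4 recovers the classical tests and proves Theorem \ref{t-chung}. A monotonicity property of densities is proved in the appendix. Upper functions and discrete time chains are not considered.

\section{Background}

The letters $c,C$ denote positive absolute constants, which may change from line to line. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. We use the Mecke formula and the Harris--FKG inequality for Poisson processes \cite[Theorems 4.1 and 20.4]{LP18}.

We also use the following facts from \cite[Section 5]{LV07}. If $Z$ has a log-concave density $f$, mean $0$ and variance $1$, then
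\begin{equation}\label{eq-lc}
 f\le1,\quad f(0)\ge1/8,\quad \PP(Z>0)\ge1/e,\quad \PP(Z>y)\le e^{1-y}.
\end{equation}
A convergent sum of independent exponential variables has a log-concave density.

\subsection{Bondesson laws}
Let $\Pi$ be a measure on $(0,\infty)$ with $\int\min\{a,1\}\Pi(da)<\infty$. Let $(a_i)$ be the points of a Poisson process with intensity $\Pi$ and let $(\xi_i)$ be independent standard exponential variables. We write $\mathcal B(\Pi)$ for the law of $S=\sum_ia_i\xi_i$ and call $a_i$ the \emph{type} of the $i$th point. Then
\begin{equation}\label{eq-Lambda}
 \Lambda(z):=\log\EE e^{zS}=\int\frac{az}{1-az}\,\Pi(da),\qquad \re z\le0,
\end{equation}
and the law determines $\Pi$. These are the driftless laws of Bondesson's class \cite{B81}.

The exponential law with mean $a_0$ corresponds to $\Pi(da)=\mathbf 1_{(0,a_0)}(a)\,da/a$. More generally, by a theorem of Steutel, every probability law with a completely monotone density is of the form $\mathcal B(\Pi)$; see \cite[Chapter 9]{SSV12}.

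The function $\Lambda$ extends holomorphically to the upper half-plane and is $o(|z|)$ for $\pi/3\le\arg z\le\pi/2$. Add a Gaussian variable to $S$, rotate the contour in the Fourier inversion formula, and let the variance of the Gaussian tend to $0$. This shows that $\mathcal B(\Pi)$ has on $(0,\infty)$ the continuous density
\[
 t\mapsto\frac1\pi\im\int_0^{\infty e^{i\pi/3}}e^{\Lambda(z)-tz}\,dz .
\]
We always use this version, extended by $0$ for $t\le0$. There is an atom at $0$ if and only if $\Pi$ is finite.

\begin{defn}\label{d-proc}
Let $\TT=\{1,2,\dots\}$ or $\TT=[1,\infty)$. A \emph{Bondesson process} is a nondecreasing, stochastically continuous process $(S_n)_{n\in\TT}$ with independent increments such that $S_1>0$ almost surely, and such that $S_1$ and all increments have laws of the form $\mathcal B(\Pi)$.
\end{defn}

For such a process, $S_n$ has law $\mathcal B(\Pi_n)$, where the measures $\Pi_n$ are infinite and increase with $n$. We realize it through a Poisson process of points $(k,a,\xi)$, so that $S_n$ is the sum of $a\xi$ over the points of \emph{index} $k\le n$. For $b>0$, let $S_n^b$ be the same sum restricted to types $a\le b$, and set
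\[
 \mu_n(b)=\EE S_n^b=\int_{(0,b]}a\,\Pi_n(da),\qquad Z_n^b=S_n^b-\mu_n(b).
\]

By (\ref{eq-Lambda}), the definition (\ref{eq-center}) reads
\begin{equation}\label{eq-sigma}
 \int\frac{a^2}{a^2+\sigma_n^2}\,\Pi_n(da)=1,\qquad m_n=\int\frac{a\sigma_n^2}{a^2+\sigma_n^2}\,\Pi_n(da).
\end{equation}
Thus $\sigma_n$ is well defined and nondecreasing, and $\sigma_n,m_n$ are continuous in $n$. In terms of the probability measure $\omega_n(da)=a^2(a^2+\sigma_n^2)^{-1}\Pi_n(da)$, we have
\begin{equation}\label{eq-mu}
 \mu_n(b)-m_n=\int_{(0,b]}a\,\omega_n(da)-\int_{(b,\infty)}\frac{\sigma_n^2}{a}\,\omega_n(da)\in\left[-\frac{\sigma_n^2}{b},\,b\right].
\end{equation}

It is useful to allow other centerings. Set $\alpha_n=\sup\{b:\Pi_n(b,\infty)\ge2\}$, so that $\alpha_n\le\sigma_n$ by (\ref{eq-sigma}). A continuous function $n\mapsto\kappa_n$ is an \emph{admissible centering} if $|\kappa_n-m_n|\le8\alpha_n$ for the indices under consideration.

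\subsection{Passage times and last exit times}
The next proposition gathers classical facts.

\begin{prop}\label{p-passage}
For birth and death processes and for diffusions, in setting \textnormal{(M)} or \textnormal{(E)}, $(S_n)$ is a Bondesson process.
\end{prop}
\begin{proof}
The increments are independent by the strong Markov property in setting (M), and by the last exit decomposition in setting (E).

Consider a birth and death process. The density of $T_{n+1}-T_n$ is a constant multiple of the probability of going from $n$ to $n$ in time $t$ for the process killed at $n+1$. After $L_n$, the process starts at $n$ and is conditioned to avoid $n-1$. Hence the density of $L_{n+1}-L_n$ is a multiple of the same probability for the process killed at $n-1$. The density of $L_1$ is a multiple of $\PP(X_t=0)$. All these functions of $t$ are completely monotone, by reversibility and the spectral theorem.

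Consider a diffusion. The time to go from one point to another, conditioned to be finite, has a law of the form $\mathcal B(\Pi)$; see \cite{B81,Y90}, and \cite{K80} for a start at an entrance boundary. This settles (M). In setting (E), we have $\EE e^{-sL_x}=G_s(0,x)/G_0(0,x)$, where $G_s$ is the symmetric resolvent kernel \cite{PY81}. For $0<x<z$, the ratio $G_s(0,z)/G_s(0,x)$ is the Laplace transform of the time to go from $z$ to $x$. So $L_z-L_x$ is distributed as this time, conditioned to be finite. Finally, $L_1$ is the sum of $T_1$ and an independent variable whose density is a multiple of the completely monotone function $p_t(1,1)$. Stochastic continuity follows from the continuity of the Laplace transforms in $x$.
\end{proof}

\subsection{Tail estimates}
In this subsection, $S$ has law $\mathcal B(\Pi)$ and, unless stated otherwise, $\Pi$ is carried by $(0,b]$. Set
\[
 Z=S-\EE S,\qquad W=\int a^2\,\Pi(da),\qquad\Psi(s)=\log\EE e^{sZ}=\int\frac{a^2s^2}{1-as}\,\Pi(da).
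\]
Then $\operatorname{Var}Z=2W$ and
\begin{equation}\label{eq-Psi}
 \Psi(s)\le2s^2W,\qquad\Psi'(s)\le6sW,\qquad 0\le s\le 1/(2b).
\end{equation}
For $0\le s<1/b$, tilting $\mathcal B(\Pi)$ by $e^{sx}$ multiplies $\Pi$ by $1/(1-as)$ and moves the type $a$ to $a/(1-as)$. The tilted law is therefore again a Bondesson law with bounded types, and its mean is $\EE S+\Psi'(s)$.

Let $h$ be the density of $Z$ on $(0,\infty)$. By Proposition \ref{p-mono} in the appendix, $h$ is nonincreasing. We use this to bound the hazard rate from both sides.

\begin{lem}\label{l-hazard}
For $y>0$, set $\gamma=2b+6W/y$.
\begin{itemize}
\item[(1)] $h(y)\le1/y$, $\PP(Z>y)\le\gamma h(y)$ and $\EE(Z-y)_+\le\gamma\,\PP(Z>y)$.
\item[(2)] If $y\ge b$, then $b\,h(y)\lesssim\PP(Z>y)+e^{-y/(24b)}$.
\end{itemize}
\end{lem}
\begin{proof}
The first bound in (1) holds because $h$ is nonincreasing. By (\ref{eq-Psi}), $\Psi'(1/\gamma)<y$. Applying Proposition \ref{p-mono} to the tilted law shows that $e^{x/\gamma}h(x)$ is nonincreasing on $[y,\infty)$. Integration gives $\PP(Z>x)\le\gamma h(x)$ for $x\ge y$, and a second integration gives the last bound.

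For (2), suppose first that $W\le by$, and take $s=1/(12b)$. Then $\Psi'(s)\le y/2$ and $\Psi(s)\le sy/2$. By (1), the tilted density at $y$ is at most $2/y$. Hence $h(y)\le(2/y)e^{-sy/2}$, as required.

Now suppose that $W>by$. Let $Q=\sum_ia_i^2$, and write $h=h_1+h_2$ according to whether $Q\ge W/4$ or $Q<W/4$. Let $\xi$ be a standard exponential variable independent of $Z$. For bounded, nondecreasing, Lipschitz $f$, the Mecke formula and integration by parts in $\xi$ give
\begin{align*}
 \EE[Zf(Z)]&=\int\EE\big[a\xi\,(f(Z+a\xi)-f(Z))\big]\,\Pi(da)\\
 &=\int a^2\,\EE\big[(1+\xi)f'(Z+a\xi)\big]\,\Pi(da)\ge\EE[Qf'(Z)].
\end{align*}
Take for $f'$ the indicator of a bounded interval in $(0,\infty)$. This shows that $(W/4)h_1(y)\le\EE[Z;Z>y]$ for almost every $y$. By (1),
\[
 h_1(y)\le\frac{4(y+\gamma)}{W}\,\PP(Z>y)\le\frac{36}{b}\,\PP(Z>y).
\]

For $h_2$, use $\mathbf 1_{\{Q<W/4\}}\le e^{W/(4b^2)}e^{-Q/b^2}$. We have
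\[
 \EE e^{-Q/b^2}=\exp\left(-\int(1-e^{-a^2/b^2})\,\Pi(da)\right)\le e^{-W/(2b^2)}.
\]
Under the probability measure with density proportional to $e^{-Q/b^2}$, the law of $S$ is $\mathcal B(e^{-a^2/b^2}\Pi)$, which has a smaller mean. By (1), its density at $\EE S+y$ is at most $1/y$. Thus $h_2(y)\le y^{-1}e^{-W/(4b^2)}\le b^{-1}e^{-y/(4b)}$. This proves (2) almost everywhere, and hence everywhere by continuity.
\end{proof}

The last part of the next lemma distinguishes between one long exponential variable and many short ones. Chen and Saloff-Coste \cite[Section 3.2]{CS13} use an alternative of this kind to bound passage times from below.

\begin{lem}\label{l-lower}
The following bounds hold.
\begin{itemize}
\item[(1)] $\PP(Z\ge-b)\ge1/144$.
\item[(2)] For any $\Pi$, not necessarily carried by $(0,b]$, and for $d>0$, $x\ge0$, $t\in\mathbb R$,
\[
 \PP(S\ge t+x)\ge e^{-x/d}\big(1-e^{-\Pi(d,\infty)}\big)\,\PP(S\ge t).
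\]
\item[(3)] If $W\ge b^2/2$, then $\PP(Z\ge x)\ge c\,e^{-Cx^2/W}$ for all $x\ge0$.
\end{itemize}
\end{lem}
\begin{proof}
If $W<b^2$, then (1) follows from the one-sided Chebyshev inequality. If $W\ge b^2$, then $\EE Z^4=12W^2+24\int a^4\,\Pi(da)\le9(\EE Z^2)^2$. H\"older's inequality gives $\EE Z_+\ge\sqrt{2W}/6$, and the Paley--Zygmund inequality gives
\begin{equation}\label{eq-PZ}
 \PP(Z\ge\sqrt W/12)\ge1/144\qquad\text{when }W\ge b^2.
\end{equation}

For (2), let $O$ be the event that some type exceeds $d$. Condition on the types and use the lack of memory of the summand of largest type. This gives $\PP(S\ge t+x)\ge e^{-x/d}\,\PP(S\ge t,\,O)$. The events $\{S\ge t\}$ and $O$ are increasing, so the Harris--FKG inequality completes the proof.

For (3), we may assume that $x\ge\sqrt{2W}\ge b$. Set $\ell=\lceil1152x^2/W\rceil$ and $d=\sqrt{W/(2\ell)}$, so that $\ell d/12\ge2x$. Suppose that $\int_{(0,d]}a^2\,\Pi(da)\ge W/2=\ell d^2$. Then the centered sum over types at most $d$ splits into $\ell$ i.i.d.\ parts, and (\ref{eq-PZ}) applies to each. So this sum is at least $2x$ with probability at least $144^{-\ell}$, and (1) controls the rest of $Z$. In the opposite case, $\Pi(d,b]\ge W/(2b^2)\ge1/4$. Then (1) and (2) give $\PP(Z\ge x)\ge ce^{-2x/d}\ge ce^{-\ell}$.
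\end{proof}

\section{Bounds for the crossing probability}

In this section, $(S_n)$ is a Bondesson process with an admissible centering $\kappa_n$. We write $\bar S_n=S_n-\kappa_n$ and $\bar S_n^b=S_n^b-\kappa_n$, and denote the density of $\bar S_n$ by $h_n$. Given a continuous real function $n\mapsto y_n$, let $A_n=\{\bar S_n>y_n\}$. The first four subsections prove the following theorem, and the last one derives the integral test.

\begin{thm}\label{t-main}
Let $I\ne\emptyset$ be the intersection of $\TT$ with a compact interval. Set $y_*=\min_{n\in I}y_n$ and
\[
 n(y)=\max\{n\in I:y_n\le y\},\qquad J=\int_{y_*}^\infty h_{n(y)}(y)\,dy.
\]
Then $\PP(\bigcup_{n\in I}A_n)\asymp\min\{1,J\}$.
\end{thm}

For $I=\{1,\dots,N\}$, one has $n(y)=n$ on $[y_n^*,y_{n+1}^*)$. So Theorem \ref{t-bound} follows from Theorem \ref{t-main} and Proposition \ref{p-passage}.

When $I$ is an interval, the unions of events below can be restricted to countably many indices, because the paths are monotone and the boundaries are continuous. Until Section \ref{s-01}, the times $k,n$ at which the process is observed belong to $I$.

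\subsection{Blocks and scales}

\begin{lem}\label{l-sigma}
$\PP(\bar S_n\ge-10\sigma_n)\ge c$ and $\PP(\bar S_n>\sigma_n)\ge c$.
\end{lem}
\begin{proof}
By (\ref{eq-mu}), $\bar S_n\ge Z_n^{\sigma_n}-9\sigma_n$, so the first bound follows from Lemma \ref{l-lower}(1). By (\ref{eq-sigma}), either $\int_{(0,\sigma_n]}a^2\,\Pi_n(da)\ge\sigma_n^2/2$ or $\Pi_n(\sigma_n,\infty)\ge1/2$. The second bound follows from Lemma \ref{l-lower}(3) in the first case, and from Lemma \ref{l-lower}(2) in the second.
\end{proof}

We assume, until the proof of Theorem \ref{t-main} is completed in Section \ref{s-lower}, that
\begin{equation}\label{eq-small}
 \PP(A_n)\le\epsilon_0\qquad\text{for all }n\in I.
\end{equation}
Here $\epsilon_0$ is a small absolute constant, on which the other constants in Sections 3.1 and 3.2 do not depend. By Lemma \ref{l-sigma}, $y_n>\sigma_n$ for all $n$.

A \emph{block} is a number $Y\in2^{\mathbb Z}$ with $2Y\ge y_*$; it stands for the interval $[Y,2Y]$. Fix a block and set $N=n(2Y)$. Let $\beta$ be the smallest element of $2^{\mathbb Z}$ such that
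\begin{equation}\label{eq-beta}
 \int_{(\beta,Y]}a\,\Pi_N(da)\le\beta,\qquad\int_{(0,Y]}a^2\,\Pi_N(da)\le\beta Y.
\end{equation}
Define
\[
 r=Y/\beta,\qquad q_Y=\PP(\bar S_N^Y>2Y),\qquad\lambda_Y=\Pi_N(Y/2,Y].
\]

\begin{lem}\label{l-block}
Let $r_0\ge2^{10}$. If $\epsilon_0$ is small enough, depending only on $r_0$, then every block satisfies
\[
 r\ge r_0,\qquad q_Y\ge e^{-C_1r},\qquad\Pi_N(\beta,Y]\le1,\qquad\Pi_N(Y,\infty)\le1/2,
\]
where $C_1$ is an absolute constant. Moreover,
\begin{equation}\label{eq-11}
 |\mu_n(b)-\kappa_n|\le11\beta\qquad\text{for }n\le N,\ \beta\le b\le Y.
\end{equation}
\end{lem}
\begin{proof}
We have $\sigma_N<y_N\le2Y$. By Lemmas \ref{l-sigma} and \ref{l-lower}(2),
\[
 \epsilon_0\ge\PP(\bar S_N\ge2Y)\ge c\big(1-e^{-\Pi_N(Y,\infty)}\big).
\]
Hence $\Pi_N(Y,\infty)\le1/2$. The bound $\Pi_N(\beta,Y]\le1$ follows from (\ref{eq-beta}).

By (\ref{eq-mu}), $\bar S_N^Y\ge Z_N^Y-20Y$, so $q_Y\ge\PP(Z_N^Y\ge23Y)$. Put $d=\beta/2$. Suppose that $\int_{(d,Y]}a\,\Pi_N(da)\ge d/2$. Then $\Pi_N(d,Y]\ge1/(4r)$, and parts (1) and (2) of Lemma \ref{l-lower} give $q_Y\ge ce^{-Cr}$.

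In the opposite case, the minimality of $\beta$ shows that $d$ violates the second inequality in (\ref{eq-beta}). With $d'=\min\{d,Y\}$, it follows that
\[
 \int_{(0,d']}a^2\,\Pi_N(da)\ge dY/2\ge(d')^2/2.
\]
Apply Lemma \ref{l-lower}(3) to $Z_N^{d'}$ with $x=24Y$, and Lemma \ref{l-lower}(1) to $Z_N^Y-Z_N^{d'}$. Again $q_Y\ge ce^{-Cr}$. Since $q_Y\le\epsilon_0$, the bounds on $r$ and $q_Y$ follow.

Finally, (\ref{eq-sigma}) gives $1\le\beta Y/\sigma_N^2+1/2$, so $\sigma_n^2\le2\beta Y$ for $n\le N$. By (\ref{eq-mu}) and (\ref{eq-beta}),
\[
 \mu_n(Y)-m_n\ge-2\beta,\qquad\mu_n(\beta)-m_n\le\beta,\qquad\mu_n(Y)-\mu_n(\beta)\le\beta.
\]
Thus $|\mu_n(b)-m_n|\le3\beta$. Also $\alpha_n\le\beta$, because $\Pi_N(\beta,\infty)\le3/2$. This proves (\ref{eq-11}).
\end{proof}

The \emph{scales} of the block are $b=\beta,2\beta,4\beta,\dots,Y$. We classify a large value of $\bar S_n$ by the scale of the largest type present. For a scale $b>\beta$, let $O_n^b$ be the event that some point of index at most $n$ has type in $(b/2,b]$. Let $O_n^\beta$ be the sure event. There is always a scale $b$ for which $O_n^b$ occurs and $S_n^Y=S_n^b$. For $n\le N$, set
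\[
 p_n^b(y)=\PP(\bar S_n^b>y,\ O_n^b),\qquad h_n^b=-(p_n^b)',\qquad
 \varepsilon_b=\begin{cases}q_Y/r&\text{if }b=\beta,\\0&\text{if }b>\beta.\end{cases}
\]
Each $h_n^b$ is a linear combination of translated Bondesson densities, and is continuous on $[Y/2,\infty)$ by (\ref{eq-11}). The next proposition is the key estimate. It says that, up to the error $\varepsilon_b$, the hazard rate at scale $b$ has order $1/b$.

\begin{prop}\label{p-hazard}
For each scale $b$, each $n\le N$ and $Y/2\le y\le2Y$,
\[
 p_n^b(y)\lesssim b\,h_n^b(y)\lesssim p_n^b(y)+\varepsilon_b.
\]
If $b>\beta$, the second inequality holds for almost every real $y$. Moreover, $\lambda_Y\lesssim p_N^Y(2Y)$.
\end{prop}
\begin{proof}
We begin with the first inequality. For $b=\beta$, apply Lemma \ref{l-hazard}(1) to $Z_n^\beta$ at the point $y+\kappa_n-\mu_n(\beta)\ge Y/4$. Here $W\le\beta Y$, so $\gamma\le26\beta$.

Let $\beta<b\le Y/8$. Give independent uniform labels in $(0,1)$ to the points with index at most $n$ and type in $(b/2,b]$. On $O_n^b$, condition on the smallest label $v$ and on the type $a_0$ of the point that carries it. The conditional law of $S_n^b$ is $\mathcal B(\Pi')$, where
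\[
 \Pi'=\mathbf 1_{(0,b/2]}\Pi_n+(1-v)\mathbf 1_{(b/2,b]}\Pi_n+\mathbf 1_{(0,a_0)}(a)\,da/a .
\]
Its mean is at most $\mu_n(b)+b\le\kappa_n+Y/4$, and $\int a^2\,\Pi'(da)\le bY$. So Lemma \ref{l-hazard}(1) applies with $\gamma\le26b$. It remains to average over $v$ and $a_0$.

Let $b>Y/8$, and set $\lambda=\Pi_n(b/2,b]\le1$. By Chebyshev's inequality, (\ref{eq-beta}) and (\ref{eq-11}), we have $\PP(|\bar S_n^{b/2}|\le Y/2)\ge1/2$. Independently, with probability $\lambda e^{-\lambda}$, exactly one point of index at most $n$ has type in $(b/2,b]$. Its summand has density at least $c/b$ on $[0,3Y]$. Hence $b\,h_n^b(y)\gtrsim\lambda\ge p_n^b(y)$. The same event shows that $p_N^Y(2Y)\gtrsim\lambda_Y$.

We turn to the second inequality. The sum of an exponential variable with mean $a$ and any independent variable has hazard rate at most $1/a$. Conditioning on the types therefore gives $h_n^b\le2p_n^b/b$ for $b>\beta$.

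For $b=\beta$, let $d=\beta/(96(C_1+1))$. By the same argument, the event that some point of index at most $n$ has type in $(d,\beta]$ contributes at most $p_n^\beta(y)/d$ to $h_n^\beta(y)$. The complementary event is independent of $S_n^d$, and $S_n^\beta=S_n^d$ on it. Apply Lemma \ref{l-hazard}(2) to $Z_n^d$ at the point $y+\kappa_n-\mu_n(d)\ge Y/4$. The contribution of the complementary event is then at most
\[
 \frac Cd\left(p_n^\beta(y)+e^{-(C_1+1)r}\right).
\]
By Lemma \ref{l-block}, $e^{-(C_1+1)r}\le q_Y/r$.
\end{proof}

\begin{lem}\label{l-max}
For each scale $b$, each $n\le N$ and $Y\le y\le2Y$,
\[
 \PP\Big(\bigcup_{k\le n}\big(\{\bar S_k^b>y-2b\}\cap O_k^b\big)\Big)\lesssim p_n^b(y)+\varepsilon_b.
\]
\end{lem}
\begin{proof}
We use Ottaviani's argument. It suffices to consider finitely many $k$, and we stop at the first one for which the event occurs. By Lemma \ref{l-lower}(1), $Z_n^b-Z_k^b\ge-b$ with probability at least $1/144$, independently of the past. By (\ref{eq-11}), the union therefore has probability at most $144\,p_n^b(y-25b)$. Integrating the second inequality of Proposition \ref{p-hazard} over $[y-25b,y]$ gives the result. For $b=\beta$, this interval lies in $[Y/2,2Y]$.
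\end{proof}

\subsection{Comparison of the integral with a sum}
For a scale $b$, let $G_b$ be the set of $u\in\{Y,Y+b,\dots,2Y\}$ with $u\ge y_*$. For $u\in G_b$, set
\[
 A(b,u)=\{\bar S_{n(u)}^b>u\}\cap O_{n(u)}^b,\qquad\rho(b,u)=\PP(A(b,u))=p^b_{n(u)}(u).
\]
Define $\Sigma_Y=\sum_b\sum_{u\in G_b}\rho(b,u)$ and $\Sigma=\sum_Y\Sigma_Y$.

Splitting according to the largest type gives $q_Y=\sum_be^{-\Pi_N(b,Y]}\rho(b,2Y)$. Together with Lemma \ref{l-block} and Proposition \ref{p-hazard}, this yields
\begin{equation}\label{eq-q}
 q_Y\le\sum_b\rho(b,2Y)\le e\,q_Y,\qquad\sum_b\sum_{u\in G_b}\varepsilon_b\le2q_Y\le2\Sigma_Y,\qquad\lambda_Y\lesssim\Sigma_Y.
\end{equation}

\begin{prop}\label{p-sum}
If $\epsilon_0$ is small enough, then $J\asymp\Sigma$.
\end{prop}
\begin{proof}
Let $J_Y$ be the part of $J$ that comes from $[Y,2Y]$. For $n\le N$, we have on this interval
\begin{equation}\label{eq-dec}
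 h_n=\sum_be^{-\Pi_n(b,\infty)}h_n^b+h_n^\infty,
\end{equation}
where $h_n^\infty$ is the contribution of the event that some point of index at most $n$ has type above $Y$. The coefficients lie in $[e^{-3/2},1]$. Given the types, the density of $S_n$ is at most the reciprocal of the largest type. Hence
\[
 h_n^\infty\le\int_{(Y,\infty)}\frac{\Pi_N(da)}{a}\le\sum_{Y'>Y}\frac{2\lambda_{Y'}}{Y'} .
\]

Let $u\in G_b$ and $u-b<y\le u$, with $y\ge\max\{Y,y_*\}$. By Proposition \ref{p-hazard} and Lemma \ref{l-max},
\[
 b\,h_{n(y)}^b(y)\lesssim p_{n(y)}^b(y)+\varepsilon_b\lesssim\rho(b,u)+\varepsilon_b .
\]
Integrating and using (\ref{eq-q}), we obtain $J_Y\lesssim\Sigma_Y+\sum_{Y'>Y}(Y/Y')\Sigma_{Y'}$. Summing over $Y$ gives $J\lesssim\Sigma$.

Conversely, let $u\in G_b$, $u<2Y$ and $u\le y\le u+b$. The same two results give $\rho(b,u)\lesssim b\,h^b_{n(y)}(y)+\varepsilon_b$. Averaging over $y$,
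\begin{equation}\label{eq-cell}
 \rho(b,u)\lesssim\int_u^{u+b}h_{n(y)}^b(y)\,dy+\varepsilon_b.
\end{equation}
By (\ref{eq-dec}) and (\ref{eq-q}), it follows that $\Sigma_Y\lesssim J_Y+q_Y$.

To bound $q_Y$, we look at the next block $2Y$, whose left endpoint is $u=2Y$. Since $q_Y\le\PP(\bar S_N^{2Y}>2Y)$, the number $q_Y$ is at most the sum of $\rho(b,2Y)$ over the scales of that block, with $\rho$ computed in that block. By (\ref{eq-cell}),
\[
 q_Y\le CJ_{2Y}+Cq_{2Y}/r_0.
\]
Fix $r_0$, and then $\epsilon_0$, so that $C/r_0\le1/2$. As $q_Y\le1$ for all $Y$, iteration gives $q_Y\lesssim\sum_{j\ge1}2^{-j}J_{2^jY}$. Hence $\Sigma\lesssim J$.
\end{proof}

\subsection{An upper bound}
For a block $Y$ and $x\ge0$, let $B_Y(x)$ be the event that
\[
 \bar S_n^Y>\max\{y_n,Y\}-x\quad\text{for some $n$ with }y_n\le2Y.
\]
The case $x=0$ of the next lemma gives the upper bound, and the case $x>0$ is needed for the lower bound.

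\begin{lem}\label{l-shift}
$\PP(B_Y(x))\lesssim\Sigma_Y+x/Y$.
\end{lem}
\begin{proof}
We may assume that $x\le Y/4$. Suppose that the event occurs at $n$, and choose a scale $b$ such that $O_n^b$ occurs and $S_n^Y=S_n^b$.

If $b\ge x$, let $u$ be the smallest element of $G_b$ with $u\ge y_n$. Then $n\le n(u)$ and $\bar S_n^b>u-2b$. By Lemma \ref{l-max} and (\ref{eq-q}), these cases have total probability at most $C\Sigma_Y$.

If $b<x$, then $Z_n^b>Y/2$ by (\ref{eq-11}). Doob's inequality and (\ref{eq-Psi}), with $s=1/(8b)$, give
\[
 \PP\Big(\sup_{n\le N}Z_n^b>Y/2\Big)\le e^{2s^2\beta Y-sY/2}\le e^{-Y/(32b)}\le32b/Y.
\]
The sum of these bounds over the scales $b<x$ is at most $64x/Y$.
\end{proof}

\begin{prop}[Upper bound]\label{p-upper}
$\PP(\bigcup_{n\in I}A_n)\lesssim\Sigma$.
\end{prop}
\begin{proof}
Suppose that $A_n$ occurs, and let $Y<y_n\le2Y$. If $S_n=S_n^Y$, then $B_Y(0)$ occurs. Otherwise, for some block $Y'>Y$, there is a point with type in $(Y'/2,Y']$ and index at most $n\le n(2Y')$. So the union has probability at most $\sum_Y(\PP(B_Y(0))+\lambda_Y)$. Now apply Lemma \ref{l-shift} and (\ref{eq-q}).
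\end{proof}

\subsection{A lower bound}\label{s-lower}
We apply the second moment method twice, first within a block and then across blocks. Let $E_Y$ be the event that $\bar S_{n(u)}^Y>u$ for some $u\in G_\beta$. Then
\[
 A(b,u)\subset E_Y\subset B_Y(0)\subset\bigcup_{n\in I}A_n.
\]

\begin{lem}\label{l-within}
$\PP(E_Y)\asymp\Sigma_Y$.
\end{lem}
\begin{proof}
The upper bound is contained in Lemma \ref{l-shift}. For the lower bound, we claim that, if $u$ and $u'=u+jb$ belong to $G_b$ and $j\ge1$, then
\begin{equation}\label{eq-corr}
 \PP(A(b,u)\cap A(b,u'))\lesssim e^{-c\sqrt j}\,\big(\rho(b,u)+\rho(b,u')\big).
\end{equation}
Set $k=n(u)$, $n=n(u')$, $D=Z_n^b-Z_k^b$ and $W=\frac12\operatorname{Var}D$. The variable $D$ is independent of the points of index at most $k$, and $|\bar S_n^b-\bar S_k^b-D|\le22b$ by (\ref{eq-11}). Since $jb\le Y$, the points $u\pm jb/2$ lie in $[Y/2,2Y]$. Integrating the first inequality of Proposition \ref{p-hazard} gives
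\begin{equation}\label{eq-twoway}
 p_k^b(u+jb/2)\le e^{-cj}\rho(b,u),\qquad p_k^b(u-jb/2)\ge e^{cj}\rho(b,u).
\end{equation}

Suppose that $W\le j^{3/2}b^2$. If both events in (\ref{eq-corr}) occur, then either $\bar S_k^b>u+jb/2$ or $D>jb/2-22b$. Their intersection thus has probability at most
\[
 e^{-cj}\rho(b,u)+\rho(b,u)\,\PP(D>jb/2-22b).
\]
By (\ref{eq-Psi}) with $s=1/(8b\sqrt j)$, the last probability is at most $e^{3-\sqrt j/32}$.

Suppose that $W>j^{3/2}b^2$. Since $O_k^b\subset O_n^b$, Lemma \ref{l-lower}(3) and (\ref{eq-twoway}) give
\[
 \rho(b,u')\ge p_k^b(u-jb/2)\,\PP(D\ge24jb)\gtrsim e^{cj-C\sqrt j}\rho(b,u).
\]
Hence $\rho(b,u)\lesssim e^{-c\sqrt j}\rho(b,u')$. This proves (\ref{eq-corr}) in both cases.

Let $F_b$ be the event that no point of index at most $N$ has type in $(b,Y]$. It is independent of $A(b,u)$ and has probability at least $1/e$. If $b<b'$, then $F_b$ is disjoint from every $A(b',u')$. Set $H=\sum_b\sum_{u\in G_b}\mathbf 1_{F_b\cap A(b,u)}$. Then $\EE H\ge\Sigma_Y/e$. Only pairs with the same scale contribute to $H^2$, so $\EE H^2\lesssim\Sigma_Y$ by (\ref{eq-corr}). Therefore $\PP(E_Y)\ge(\EE H)^2/\EE H^2\gtrsim\Sigma_Y$.
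\end{proof}

\begin{prop}[Lower bound]\label{p-lower}
$\PP(\bigcup_{n\in I}A_n)\gtrsim\min\{1,\Sigma\}$.
\end{prop}
\begin{proof}
Let $Y<Y'$ be blocks, $N=n(2Y)$ and $\zeta=Z_N^Y$. Both $E_Y$ and $\zeta$ are determined by the points with index at most $N$ and type at most $Y$. Since $n(u)\ge N$ for $u\ge Y'$, we can write $E_{Y'}=\{\zeta+U>0\}$ with $U$ independent of those points. For real $z$, Lemmas \ref{l-lower}(1) and \ref{l-shift} give
\[
 \frac{\PP(z+U>0)}{144}\le\PP(\zeta+U>-z_+-Y)\le\PP\big(B_{Y'}(z_++Y)\big)\lesssim\Sigma_{Y'}+\frac{z_++Y}{Y'}.
\]
Next, $\{\zeta>3Y\}\subset E_Y$ by (\ref{eq-11}). So Lemma \ref{l-hazard}(1) yields
\[
 \EE[\zeta_+;E_Y]\le3Y\,\PP(E_Y)+\EE(\zeta-3Y)_+\lesssim Y\,\PP(E_Y).
\]
Combining these bounds with Lemma \ref{l-within}, we obtain
\[
 \PP(E_Y\cap E_{Y'})\lesssim\PP(E_Y)\,\big(\PP(E_{Y'})+Y/Y'\big).
\]
For any finite set of blocks, $H=\sum_Y\mathbf 1_{E_Y}$ thus satisfies $\EE H^2\lesssim\EE H+(\EE H)^2$. Hence $\PP(H>0)\gtrsim\min\{1,\EE H\}$, and Lemma \ref{l-within} finishes the proof.
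\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Under (\ref{eq-small}), the theorem follows from Propositions \ref{p-sum}, \ref{p-upper} and \ref{p-lower}. If (\ref{eq-small}) fails, the union has probability at least $\epsilon_0$, and we only need $J\ge c$. By continuity and compactness, there is $v>y_*$ such that
\[
 \max_{n\in I}\PP(\bar S_n>\max\{y_n,v\})=\epsilon_0.
\]
The boundary $\max\{y_n,v\}$ satisfies (\ref{eq-small}), and its integral is $\int_v^\infty h_{n(y)}(y)\,dy\le J$. By the case already proved, this integral is at least $c\epsilon_0$.
\end{proof}

\subsection{The zero-one law}\label{s-01}
We now let $n$ range over $\TT$. When $y_n\to\infty$, set $n(y)=\max\{n\in\TT:y_n\le y\}$.

\begin{thm}\label{t-01}
Assume that $\sigma_n\to\infty$, and let $A$ be the event that $A_n$ occurs for arbitrarily large $n$. If $\PP(A_n)\to0$, then $y_n\to\infty$. If, in addition, $\int^\infty h_{n(y)}(y)\,dy<\infty$, then $\PP(A)=0$. In all other cases, $\PP(A)=1$.
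\end{thm}
\begin{proof}
We first show that $\PP(A)\in\{0,1\}$. By (\ref{eq-sigma}) and dominated convergence, $\sigma_n\to\infty$ forces $\int\min\{1,a^2\}\,\Pi_n(da)\to\infty$. Fix $k$, and let $Q_n$ be the sum of the squared types of the points with index in $(k,n]$. Then $Q_n\to\infty$ almost surely.

Given the types, $S_n-S_k$ is log-concave with variance $Q_n$. By (\ref{eq-lc}), a translation by $x$ changes its law by at most $|x|Q_n^{-1/2}$ in total variation. So the distance between the unconditional laws of $S_n-S_k$ and $x+S_n-S_k$ tends to $0$. It follows that the probability of $A$, given the path up to $k$, does not depend on that path. L\'evy's zero-one law gives $\PP(A)\in\{0,1\}$.

If $\PP(A_n)\not\to0$, then $\PP(A)\ge\limsup_n\PP(A_n)>0$. Assume that $\PP(A_n)\to0$. By Lemma \ref{l-sigma}, $y_n>\sigma_n$ for large $n$, so $y_n\to\infty$. Set $y_k^*=\min_{n\ge k}y_n$ and apply Theorem \ref{t-main} on $I=\TT\cap[k,n(v)]$, with $v\ge y_k$. The corresponding integral is
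\[
 \int_{y_k^*}^vh_{n(y)}(y)\,dy+\PP(\bar S_{n(v)}>v).
\]
The last term is at most $\PP(A_{n(v)})$, which tends to $0$ as $v\to\infty$. Hence
\[
 \PP\Big(\bigcup_{n\ge k}A_n\Big)\asymp\min\Big\{1,\int_{y_k^*}^\infty h_{n(y)}(y)\,dy\Big\}.
\]
Letting $k\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t-test} and \ref{t-diff}]
Apply Proposition \ref{p-passage} and Theorem \ref{t-01} with $\kappa_n=m_n$ and $y_n=t_n-m_n$. For birth and death processes, the integral is the series of Theorem \ref{t-test}. For diffusions, $n(\cdot)$ is the right-continuous inverse of the continuous function $x\mapsto y_x^*$, and $y_{n(y)}=y$. A change of variables turns the integral into $\int^\infty g_x(t_x)\,dy_x^*$.
\end{proof}

\begin{rem}\label{r-bounded}
Suppose that $\sigma_n$ is bounded. Then so is $\int\min\{1,a^2\}\,\Pi_n(da)$. Thus $Z_n^1$ is a martingale bounded in $L^2$, only finitely many types exceed $1$, and $\mu_n(1)-m_n$ converges by (\ref{eq-mu}). Hence $S_n-m_n$ converges almost surely. The limit $Z_\infty$ has no atoms, because $S_1$ has none. The probability that $S_n>t_n$ for arbitrarily large $n$ is therefore $\PP(Z_\infty>\liminf_n(t_n-m_n))$.
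\end{rem}

\section{Examples}

We first check Theorem \ref{t-diff} against the classical cases. In the next two examples, $\psi$ is continuous and increases to $\infty$, and the implied constants may depend on the process.

\begin{ex}[Self-similar diffusions]
Suppose that $S_x$ has the law of $x^2S_1$, and let $t_x=x^2\psi(x)$. Then $m_x=x^2m_1$ and $g_x(t_x)=x^{-2}g_1(\psi(x))$. For large $x$, we have $y_x^*=x^2(\psi(x)-m_1)$. Since $\int g_1(\psi)\,d\psi\le1$, the condition for a lower function becomes
\[
 \int^\infty\psi(x)\,g_1(\psi(x))\,\frac{dx}{x}<\infty .
\]
The three classical tests correspond to the following behaviors of $g_1(u)$ as $u\to\infty$.
\begin{itemize}
\item For the passage times of reflected Brownian motion, $g_1(u)\asymp e^{-\pi^2u/8}$. This gives Chung's test.
\item For the passage times of Brownian motion on the line, $g_1(u)\asymp u^{-3/2}$. This gives Hirsch's test.
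\item For the last exit times of the Bessel process of dimension $d>2$, $g_1(u)\asymp u^{-d/2}$. This gives the test of Dvoretzky and Erd\H{o}s.
\end{itemize}
\end{ex}

\begin{ex}[The centering is needed]
For Brownian motion with drift $1$, we have $\log\EE e^{zT_x}=x(1-\sqrt{1-2z})$. So $\Pi_x=x\Pi_1$, and the supremum of the support of $\Pi_1$ is $2$. Hence $\alpha_x\to2$ and, by (\ref{eq-mu}), $\kappa_x=x$ is admissible for large $x$. Let $t_x=x+\sqrt x\,\psi(x)$ with $\psi(x)\le x^{1/6}$. Then $g_x(t_x)\asymp x^{-1/2}e^{-\psi(x)^2/2}$, and the condition of Theorem \ref{t-01} reads
\[
 \int^\infty\psi(x)e^{-\psi(x)^2/2}\,\frac{dx}x<\infty.
\]
It holds for $\psi(x)=\sqrt{\log x}$, although the uncentered integral $\int^\infty g_x(t_x)\,dt_x$ diverges.
\end{ex}

\subsection{Processes on the half-line}
Consider setting (M) for a birth and death process on $\{0,1,\dots\}$, or for a diffusion for which $0$ is a reflecting or entrance boundary. Then $T_n$ is a sum of independent exponential variables, with means $a_1\ge a_2\ge\cdots$ that depend on $n$; see \cite{K79,K80}. Thus
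\[
 \Pi_n(da)=\sum_j\mathbf 1_{(0,a_j)}(a)\,da/a.
\]
It follows that $\alpha_n\ge e^{-2}a_1$ and, by (\ref{eq-mu}), that $0\le\EE T_n-m_n\le a_1$. So $\EE T_n$ is an admissible centering, as announced in the introduction. Also, (\ref{eq-sigma}) reads $\sum_j\log(1+a_j^2/\sigma_n^2)=2$, whence $\sigma_n^2\asymp\operatorname{Var}T_n$.

\begin{rem}
For a birth and death process on $\{0,1,\dots\}$ with birth rates $b_n$ and death rates $d_n$, the test can be evaluated from the rates. Define polynomials by $Q_{-1}=0$, $Q_0=1$ and
\[
 b_nQ_{n+1}(\theta)=(b_n+d_n-\theta)Q_n(\theta)-d_nQ_{n-1}(\theta).
\]
Then $\Lambda_n(\theta):=\log\EE e^{\theta T_n}=-\log Q_n(\theta)$ for $\theta$ below the smallest zero of $Q_n$. If $\Lambda_n'(\theta)=t$, then (\ref{eq-lc}), applied to the tilted law, shows that the density of $T_n$ at $t$ is within a factor of $8$ of $e^{\Lambda_n(\theta)-\theta t}/\sqrt{\Lambda_n''(\theta)}$.
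\end{rem}

\begin{proof}[Proof of Theorem \ref{t-chung}]
Take $\kappa_x=\EE T_x$ and $y_x=\varphi^{-1}(x)-\EE T_x$. Consider $x$ so large that $p=p(x)<e^{-2}$, and write $y=y_x$, $V=V_x$. By (\ref{eq-lc}),
\begin{equation}\label{eq-yV}
 \sqrt V/5\le y\le2\sqrt V\log(1/p).
\end{equation}
We claim that $h_x(y)\asymp p\log(1/p)/y$. The hazard rate of a log-concave law is nondecreasing, and $\PP(T_x>\EE T_x)\ge1/e$. Hence $y\,h_x(y)/p\ge\log(1/p)-1$.

For the reverse inequality, note that a density $f$ as in (\ref{eq-lc}) gives mass at least $1/e-1/6-1/9$ to $[1/6,3]$. By unimodality, $f\ge1/40$ on $[0,1/6]$. Let $\Psi(s)=\log\EE e^{s(T_x-\EE T_x)}$ and choose $\theta>0$ with $\Psi'(\theta)=y$. The law tilted by $\theta$ is log-concave, with mean $y$ and variance at least $V$. Therefore
\[
 p\ge\frac{h_x(y)}{40}\int_0^{\sqrt V/6}e^{-\theta u}\,du,\qquad\text{so that}\qquad\frac{h_x(y)}{p}\lesssim\theta+\frac1{\sqrt V}.
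\]
The power series of $\Psi$ has nonnegative coefficients and starts with the quadratic term. So $\Psi(\theta)\le\theta y/2$, and Chernoff's bound gives $\theta y\le2\log(1/p)$. With (\ref{eq-yV}), this proves the claim.

Set $w(p)=p\log(1/p)$. By Theorem \ref{t-01} and the claim, $\varphi$ is a lower function if and only if $\int^\infty w(p(x))\,d\log y_x^*<\infty$. Let $D(x)=\log y_x^*-\frac12\log V_x$. Since $V_x$ is nondecreasing, (\ref{eq-yV}) gives $|D(x)|\le\log(5\log(1/p(x)))$. The function $p(x)$ is continuous and nonincreasing, $w$ is increasing on $(0,e^{-2})$, and
\[
 \int_0^{e^{-2}}\log\big(5\log(1/p)\big)\,dw(p)<\infty.
\]
Integration by parts now shows that $\int^zw(p(x))\,dD(x)$ stays bounded as $z\to\infty$. So $\log y_x^*$ may be replaced by $\frac12\log V_x$ in the test.
\end{proof}

\appendix

\section{Monotonicity of Bondesson densities}

This appendix proves the property on which Lemma \ref{l-hazard} rests. We move the Fourier inversion contour to a curve on which the exponent has constant imaginary part. Such curves are a main tool in Kwa\'snicki's study of L\'evy processes with completely monotone jumps \cite{K19}.

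\begin{prop}\label{p-mono}
Let $\Pi$ be carried by $(0,b]$ and let $S$ have law $\mathcal B(\Pi)$. Then the density of $S$ is nonincreasing on $(\EE S,\infty)$.
\end{prop}
\begin{proof}
We have to show that the distribution function of $Z=S-\EE S$ is concave on $(0,\infty)$. This property is preserved by weak limits. We may therefore assume that $\Pi$ is finitely supported, and add to $Z$ an independent centered Gaussian variable of variance $2\epsilon>0$. Let $h$ be the density of the sum, and fix $y>0$. Fourier inversion gives
\[
 -h'(y)=\frac1\pi\im\int_0^{i\infty}ze^{F(z)}\,dz,\qquad F(z)=\epsilon z^2-yz+\int\frac{a^2z^2}{1-az}\,\Pi(da).
\]
The function $F$ is rational, its finite poles are real, and
\begin{equation}\label{eq-imF}
 \frac{\im F(z)}{\im z}=2\epsilon\re z-y+\int a\left(\frac1{|1-az|^2}-1\right)\Pi(da).
\end{equation}
In particular, for $\tau>0$,
\[
 \im F(i\tau)=-y\tau-\int\frac{a^3\tau^3}{1+a^2\tau^2}\,\Pi(da).
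\]
This is negative and strictly decreasing in $\tau$, with derivative $\re F'(i\tau)<0$.

Choose $z_0=i\tau$, with $\tau>0$, so that no finite critical value of $F$ has imaginary part $\im F(z_0)$. This excludes only finitely many $\tau$. There is then a smooth curve $z(w)$, $w\ge0$, with
\[
 z(0)=z_0,\qquad F(z(w))=F(z_0)-w.
\]
Since $z'(0)=-1/F'(z_0)$ has positive real part, the curve enters the open first quadrant. It cannot meet the real axis, where $F$ is real or infinite. It cannot return to the positive imaginary axis, on which $\im F$ is injective. So it stays in the quadrant, and $\im z(w)^2\ge0$ for all $w$.

As $w\to\infty$, the curve tends to a pole of $F$. By (\ref{eq-imF}), $\im F>0$ in the upper half-plane near each finite pole. Hence $z(w)\to\infty$, with $\epsilon z(w)^2\sim-w$ and $\arg z(w)\to\pi/2$. The function $ze^{F(z)}$ is holomorphic in the upper half-plane and has Gaussian decay in the sector $\pi/3\le\arg z\le\pi/2$. Cauchy's theorem and integration by parts give
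\[
 e^{-F(z_0)}\int_{z_0}^{i\infty}ze^{F(z)}\,dz=\int_0^\infty z(w)z'(w)e^{-w}\,dw=\frac12\int_0^\infty z(w)^2e^{-w}\,dw+\frac{\tau^2}{2}.
\]
The right side has nonnegative imaginary part. Letting $\tau\to0$, we conclude that $-h'(y)\ge0$.
\end{proof}

\end{document}
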